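# First Order Phase Transition of the Bilayered SU(N) Heisenberg Model at Finite N

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwinger boson mean field theory predicts that two coupled antiferromagnetic planes pass discontinuously into a state of interplane singlets. We prove that this first order transition occurs in the SU($N$) Heisenberg bilayer with $\lfloor SN\rfloor$ bosons per site, for every dimension $d\ge2$, every $S\ge1/4$ and every sufficiently large finite $N$. Its position tends to the mean field value. For large $S$, Néel order survives up to the transition and the sublattice magnetization jumps there. Beyond the mean field transition point the ground state is unique and gapped.

## I. Introduction

Two antiferromagnetic planes coupled by an exchange $J_\perp$ form one of the simplest systems with a quantum phase transition. At moderate $\beta=J_\perp/J$ the ground state has Néel order, and at large $\beta$ it is close to a product of interplane singlets. For spin 1/2, Monte Carlo work finds a continuous transition at $\beta\approx2.522$ [1]. Ng, Zhang and Ma [2] treated general spin $S$ by Schwinger boson mean field theory (see also [3]). Their numerical solution on the square lattice showed Néel order ending in a first order transition for $S>0.35$. They argued that the spin model itself behaves in this way at large $S$.

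Series expansions for $S\le4$ [4] and simulations for $S\le3/2$ [5] later indicated a continuous transition, and the discontinuity was attributed to the approximation. The theory is, however, the formal large $N$ limit of SU($N$) antiferromagnets [6], so the discontinuity may belong to those models. For a related SU($N$) bilayer, with one boson per site and a second neighbor coupling, Kaul [7] found numerically a first order transition for $N\ge4$, as Landau theory suggests. We know of no proof. The closest rigorous results [8–10] concern classical spins, or large quantum spins at positive temperature. Convergence of the energy as $N\to\infty$ would not be enough, since smooth functions can converge to one with a kink.

In this paper we prove that the transition of Ref. [2] is present at finite $N$, with the local constraint imposed exactly. We first show that the uniform mean field solutions are optimal among all inhomogeneous ones. We then show that the discontinuity survives the fluctuations, that Bose condensation implies true Néel order, and that the singlet phase has a gap. The tools we borrow are reflection positivity [11–13], the contour strategy of Kotecký and Shlosman [8], and a recent finite size criterion for gaps [14,15].

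## II. Bilayered Antiferromagnet at Infinite N

The lattice consists of two periodic hypercubic planes of even side $L$ and dimension $d\ge2$, joined by $L^d$ rungs. We label sites by $i,j$ and rungs by $x$, and call the two sublattices even and odd. Fix $S>0$. Each site carries exactly $n=\lfloor SN\rfloor$ bosons of $N$ flavors, and

$$H=-\frac1N\sum_{\langle ij\rangle}J_{ij}\hat A_{ij}^\dagger\hat A_{ij},\qquad \hat A_{ij}=\sum_{\alpha=1}^Nb_{i\alpha}b_{j\alpha}.\tag{1}$$

Here $J_{ij}=1$ in the planes and $J_{ij}=\beta>0$ on the rungs. For $N=2$ this is the spin $n/2$ Heisenberg bilayer, up to a constant and a sublattice rotation. The staggered moment is $M=\sum_i(n_{i1}-n/N)$, where $n_{i1}=b_{i1}^\dagger b_{i1}$. With $E_0$ the ground state energy, the energy density and sublattice magnetization are

$$e_N(\beta)=\lim_{L\to\infty}\frac{E_0(H)}{NL^d},\qquad m_N(\beta)=\lim_{h\downarrow0}\lim_{L\to\infty}\frac{E_0(H)-E_0(H-hM)}{2(N-1)hL^d}.\tag{2}$$

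We take $L$ to be a power of 2 unless stated otherwise. The letters $c,C$ denote positive constants independent of $N$ and $L$.

Put $\rho=S+\frac12$ and $y_0=S(S+1)$. Let $\gamma=d^{-1}\sum_\mu\cos k_\mu$ and $g=t+s\gamma$, with $s,t\ge0$ and $s+t\le1$. Writing $\int$ for the Brillouin zone average, the equations of Ref. [2] are

$$\rho=m+\frac12\int\frac1{\sqrt{1-g^2}},\quad A=m+\frac12\int\frac{\gamma g}{\sqrt{1-g^2}},\quad B=m+\frac12\int\frac g{\sqrt{1-g^2}}.\tag{3}$$

The condensate $m\ge0$ vanishes unless $s+t=1$. The first integral increases strictly along rays in $(s,t)$. Hence there is exactly one solution for each ratio $s:t$, and it depends continuously on that ratio. The *singlet solution* $s=0$ has $A=m=0$ and $B^2=y_0$. Over this family define

$$\Phi(\beta)=\max\,(2dA^2+\beta B^2),\qquad \beta_1=\sup_{s>0}\frac{2dA^2}{y_0-B^2}.\tag{4}$$

We call a solution attaining $\Phi(\beta)$ *optimal*. Our results are the following.

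**(a)** As $N\to\infty$, $e_N(\beta)\to-\Phi(\beta)$. All limit points of $m_N(\beta)$ lie between the least and the greatest $m$ of the optimal solutions.

**(b)** Suppose that

$$\beta_0\equiv(2S+1)^2>\frac{16d-12}{12d-15},\tag{5}$$

as is true for all $S\ge1/4$. Then the nonsinglet optimal solutions at $\beta_1$ form a nonempty compact set. Let $y_*<y_0$ be their greatest $B^2$ and $m_*$ their least $m$. For every large $N$, the derivative $e_N'$ jumps by at least $y_0-y_*-o(1)$ at a coupling $\beta_c(N)$, and $\beta_c(N)\to\beta_1$. If $\beta_N\to\beta_1$, then $\liminf m_N(\beta_N)\ge m_*$ when $\beta_N<\beta_c(N)$, while $m_N(\beta_N)\to0$ when $\beta_N>\beta_c(N)$.

**(c)** For sufficiently large $S$ one has $m_*>0$, so the magnetization jumps at $\beta_c(N)$. For any $\epsilon>0$ and large $N$, there is then Néel order throughout $\epsilon\le\beta<\beta_c(N)$.

**(d)** For $\beta$ in a compact subset of $(\beta_1,\infty)$ and large $N$, one has $m_N=0$. The ground state is unique, with a gap above $\ln2/(\ln N)^2$, for all large even $L$.

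We start with the uniform solutions. Since $(1-gg')^2=(1-g^2)(1-g'^2)+(g-g')^2$, any two of them satisfy

$$sA'+tB'\le\rho-\frac12\int\sqrt{1-g^2}=sA+tB,\tag{6}$$

with a deficit of at least $c\int(g-g')^2$. Comparison with the singlet solution gives $y_0-B^2\ge cs^2$, while $A=O(s)$. Thus $\beta_1$ is finite. The singlet solution is the only optimal one for $\beta>\beta_1$, and is not optimal for $\beta<\beta_1$.

If the primed solution is optimal, choose $s:t=2dA':\beta B'$. The Schwarz inequality then forces equality in Eq. (6). So optimal solutions obey the self-consistency condition $s:t=2dA:\beta B$.

Near the singlet solution, put $u=g/(2\sqrt{1-g^2})$ and $f(u)=\sqrt{1/4+u^2}$. Then $\int u=B$, $\int f(u)=\rho$ and $f'(u)=g$. With $v=2dA^2$ and derivatives taken at $B$, it follows that

$$u=B+2dA\gamma-\frac{f'''}{2f''}\,v\,(2d\gamma^2-1)+O(v^{3/2}),$$

the remainder being orthogonal to $1$ and $\gamma$. In terms of $\kappa=4d^2\int\gamma^4=3-3/(2d)$,

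$$\rho=f+\frac{f''}2v+\Big[\frac{\kappa f''''}{24}-\frac{(\kappa-1)f'''^2}{8f''}\Big]v^2+o(v^2).$$

Inserting $f''=1/(4f^3)$, $f'''=-3B/(4f^5)$ and $f''''=3(16B^2-1)/(16f^7)$ gives

$$y_0-B^2=\frac v{\beta_0}-\frac{(5\kappa-9)\beta_0-4(\kappa-1)}{\beta_0^3}\,v^2+o(v^2).\tag{7}$$

The ratio in Eq. (4) therefore tends to $\beta_0$ as $s\to0$, so $\beta_1\ge\beta_0$. Under condition (5) it initially increases, and $\beta_1>\beta_0$. The supremum is then attained away from $s=0$, which is the first assertion of (b). In the Appendix we show that, for large $S$, every nonsinglet optimal solution has $m>0$.

We now allow arbitrary states. Let $c_{i\alpha}=b_{i\alpha}$, $\eta_i=1$ on even sites, and $c_{i\alpha}=b^\dagger_{i\alpha}$, $\eta_i=-1$ on odd sites. Define

$$\hat\Gamma_{ij}=\frac1{2N}\sum_\alpha(c_{i\alpha}c^\dagger_{j\alpha}+c^\dagger_{j\alpha}c_{i\alpha}).\tag{8}$$

As usual at large $N$ [16], these variables become classical. Their commutators are $O(1/N)$, and the expectation of a product of $r$ of them is asymptotically bounded by $C^r$. Any sequence of states with $N\to\infty$ thus has a subsequence along which all these expectations converge. The limit is a bounded positive functional on a commutative algebra, that is, the law of a random Hermitian matrix $\Gamma$.

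Positivity of $c^\dagger c$ and $cc^\dagger$ for every linear combination of the $c_{i\alpha}$ gives $\Gamma\ge\pm\eta/2$, where $\eta={\rm diag}(\eta_i)$. The constraint gives $\Gamma_{ii}=\rho$, and makes the law invariant under the gauge transformations $\Gamma_{ij}\to e^{i(\theta_i-\theta_j)}\Gamma_{ij}$. The bond operator $\hat A^\dagger_{ij}\hat A_{ij}/N^2$ becomes $|\Gamma_{ij}|^2$.

On finitely many sites, $\Gamma\ge\pm\eta/2$ is the condition for $\Gamma$ to be the covariance of a Gaussian state of one flavor [17]. Let $\lambda$ be real and diagonal, and let $Q$ be Hermitian and supported on bonds. Then

$${\rm tr}(\lambda-Q)\Gamma\ge{\cal E}(\lambda,Q)\equiv E_0\Big[\sum_i\lambda_i(b_i^\dagger b_i+\tfrac12)-\sum_{\langle ij\rangle}(\bar Q_{ij}b_ib_j+{\rm h.c.})\Big],\tag{9}$$

with $i$ the even end of each bond. Taking absolute values of the wave function in the occupation basis shows that ${\cal E}(\lambda,Q)\ge{\cal E}(\lambda,|Q|)$, where $|Q|$ is taken entrywise. For constant $\lambda\ge\|Q\|$, a Bogoliubov transformation gives ${\cal E}=\frac12{\rm tr}\sqrt{\lambda^2-Q^2}$.

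We use reflection positivity in the following form [11,12]. For real matrices, the ground state energy of $H_l\otimes1+1\otimes H_r-\sum_aC_a\otimes D_a$ is at least the mean of those obtained by using $(H_l,C_a)$ on both sides and $(H_r,D_a)$ on both sides. All three operators are assumed Hermitian.

Call $\lambda_i$, together with the $2d+1$ amplitudes $|Q_{ij}|$, the cell of site $i$. Repeated reflection of one cell across bonds, rungs included, fills the lattice. Let ${\cal E}_i$ be the value of $\cal E$ per site for this pattern. Then

$${\cal E}(\lambda,|Q|)\ge\sum_i{\cal E}_i.\tag{10}$$

This is the chessboard argument [13]. Cut off the occupation numbers. The difference of the two sides is at least the mean of its values for the two reflected configurations. Among the finitely many configurations built from the given cells and their mirror images, the reflections of a minimizer are therefore minimizers. Repeated reflection leads to a one-cell pattern, where the difference is zero. The cutoff can then be removed.

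Given $\Gamma$, choose $Q_{ij}=J_{ij}\Gamma_{ij}$. Let $q_{i\mu}^\pm$ be the $2d$ intraplane values of $|\Gamma_{ij}|$ at $i$, let $q_i$ be their root mean square, and let $r_i$ be the rung value. Take the solution of Eq. (3) with $s_i:t_i=2dq_i:\beta r_i$ (any solution if both vanish), and set $\lambda_i=(2dq_i+\beta r_i)/(s_i+t_i)$. As $L\to\infty$, the eigenvalues of $Q$ in the pattern of cell $i$ are distributed as

$$\xi_i=\pm\beta r_i+\sum_\mu\pm|q_{i\mu}^++q_{i\mu}^-e^{i\phi_\mu}|,$$

with independent uniform signs and phases.

At fixed $q_i$, the even moments of $\xi_i$ are largest when all $q^\pm_{i\mu}$ are equal. To see this, note that the average of $(a^2+b^2+2ab\cos\phi)^p$ increases with $ab\ge0$ at fixed $a^2+b^2$, strictly so for $p\ge2$. Since the summands are independent and symmetric, we gain by equalizing $q_{i\mu}^+$ and $q_{i\mu}^-$. Each summand then has the form $a\cos k$. Next, $a\cos k+b\cos k'$ is distributed as $|a+be^{i\phi}|\cos\theta$, so we gain again by equalizing any two directions.

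With equal amplitudes, $\xi_i^2$ is distributed as $\lambda_i^2g_i^2$. Expanding the square root in ${\cal E}_i$ therefore gives

$${\cal E}_i=\frac{\lambda_i}2\int\sqrt{1-g_i^2}+\delta_i+\epsilon_i.$$

Here $\delta_i\ge0$ vanishes only if all $q^\pm_{i\mu}$ are equal. The Riemann sum error $\epsilon_i$ tends to zero uniformly as $L\to\infty$. Equations (6), (9) and (10) now yield

$$\sum_i(2dq_i^2+\beta r_i^2)\le\sum_i(2dq_iA_i+\beta r_iB_i-\delta_i-\epsilon_i).$$

Completing squares, we obtain

$$\sum_i(2dq_i^2+\beta r_i^2)\le\sum_i(\Phi-\Delta_i-2\epsilon_i),\tag{11}$$

$$\Delta_i=(\Phi-2dA_i^2-\beta B_i^2)+2d(q_i-A_i)^2+\beta(r_i-B_i)^2+2\delta_i\ge0.$$

The left side of Eq. (11) is the classical value of $-2H/N$.

This bound is attained. Assign to each rung one even and one odd site. A solution of Eq. (3) then defines a covariance whose Fourier transform is

$$\Gamma({\bf k})=\frac{1+g\sigma^x}{2\sqrt{1-g^2}}+m(1+\sigma^x)\delta({\bf k}).$$

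Restrict it to a large cube. Give each of $N-1$ flavors this Gaussian state, mixed with a small weight of the vacuum, and measure the total occupation of each site. This measurement commutes with $H$, and with probability tending to one no result exceeds $n$. Fill each site up to $n$ with the last flavor, which does not lower $\langle\hat A^\dagger\hat A\rangle$. The discarded outcomes are negligible by the Schwarz inequality. Bonds between cubes have nonpositive energy, so tiling gives $E_0\le-NL^d(\Phi-o(1))$.

By a *low energy sequence* we mean states with $N,L\to\infty$, $\beta_N\to\beta$ and $\langle H\rangle\le E_0+o(NL^d)$. Average them over the translations, combined with exchange of the planes where needed to preserve the sublattices. Any limit $\Gamma$ is then stationary. Apply Eq. (11) to a large cube of it, viewed as a torus whose closing bonds have zero amplitude. Together with the trial state, this shows that the limiting energy is $-\Phi(\beta)$ and that $\Delta_i=0$ almost surely. The first fact is the energy statement in (a). Since neighboring sites share a bond, the second gives, almost surely,

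$$|\Gamma_{ij}|=A\ \text{ on all intraplane bonds},\qquad|\Gamma_{ij}|=B\ \text{ on all rungs},\tag{12}$$

for a single, possibly random, optimal solution.

We need two more properties of this limit. In a box of $V$ sites, let $Q$ have the phases of $\Gamma$, with moduli $s/2d$ in the planes and $t$ on the rungs. By Eqs. (6) and (12), ${\rm tr}(1-Q)\Gamma=\frac V2\int\sqrt{1-g^2}+o(V)$. Expansion in closed walks gives ${\rm tr}\,Q^{2p}\le V\int g^{2p}$. Hence any $\Gamma'\ge\pm\eta/2$ satisfies, for $\lambda\ge1$,

$${\rm tr}(\lambda-Q)\Gamma'\ge\frac12{\rm tr}\sqrt{\lambda^2-Q^2}\ge\frac V2\int\sqrt{\lambda^2-g^2}.\tag{13}$$

First, let $\Gamma'$ be the limit of Eq. (8) with flavor 1 omitted, taken jointly with $\Gamma$. Since $\Gamma'\le\Gamma$ and $Q\le1$,

$$(\lambda-1)\,{\rm tr}\,\Gamma'\ge\frac V2\int\Big(\sqrt{\lambda^2-g^2}-\sqrt{1-g^2}\Big)-o(V).$$

Letting $V\to\infty$ and then $\lambda\downarrow1$ shows that $\Gamma'$ has density at least $\rho-m$. Therefore

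$$\lim\frac{\langle M\rangle}{2NL^d}\le\text{the mean of }m\text{ in the limiting law}.\tag{14}$$

Second, suppose $m>0$, so that $s,t>0$ by self-consistency. For $\Gamma'=\Gamma$ and $\lambda=1$, Eq. (13) is an equality up to $o(V)$. A plaquette with flux $\varphi$ lowers ${\rm tr}\,Q^4$ by a multiple of $1-\cos\varphi$, which is the flux expulsion mechanism of Ref. [18]. By stationarity, all fluxes vanish almost surely.

Choose the gauge in which $\Gamma$ is positive on bonds, and average at fixed optimal solution. The Fourier transform is a $2\times2$ matrix measure with $\int{\rm tr}(1-g\sigma^x)\Gamma({\bf k})=\int\sqrt{1-g^2}$. By Eq. (9) for two modes, its absolutely continuous part contributes at least this much. Equality forces that part to be the two-mode ground state covariance. It also confines the singular part to $|g|=1$, that is, to ${\bf k}=0$. So each diagonal entry has an atom of weight $m$ there, and for any cube of side $\ell$ the averaged matrix obeys

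$$\ell^{-d}\sum_{i,j\ {\rm even}}\Gamma_{ij}\ge m\ell^d.\tag{15}$$

## III. Extension to Finite N

From now on $\langle\cdot\rangle$ and $P$ refer to the zero temperature limit of the Gibbs state. Each bond term of $H$ has the form $-\sum T\otimes T$ with real matrices $T\propto b_\alpha^\dagger b_{\alpha'}$, so this state is reflection positive [11,13]. On a rung, the operator $y_x=\hat A_x^\dagger\hat A_x/N^2$ has eigenvalues

$$(n-\nu_x)(n+\nu_x+N-1)/N^2\in[0,y_0],\qquad\nu_x=0,\dots,n.$$

A bond term changes $\nu_x$ by at most one (see the Appendix).

To turn energy bounds into probability bounds we tilt the ground state, in the spirit of the exponential localization of Fröhlich and Lieb [13]. Let $F=\sum_xF_x(\nu_x)$, where $F_x$ has increments of size at most $\theta_x\le1$. Define $\langle O\rangle_F=\langle e^{F/2}Oe^{F/2}\rangle/\langle e^F\rangle$. The eigenvalue equation gives

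$$\langle H\rangle_F-E_0=\Big\langle H-\tfrac12\big(e^{F/2}He^{-F/2}+{\rm h.c.}\big)\Big\rangle_F\le CN\sum_x\theta_x^2.\tag{16}$$

Indeed, each bond term splits into at most nine parts of norm $O(N)$ with definite changes of the $\nu_x$. Each part is multiplied by $1-\cosh(\delta F/2)$, where $\delta F$ is the change in $F$. The same bound holds with the $n_{i1}$ in place of the $\nu_x$. We combine it with the identity $\partial_\theta\ln\langle e^{\theta X}\rangle=\langle X\rangle_{\theta X}$, whose right side increases with $\theta$.

As a first use, fix $N$ and let $X$ be $M$ or $\pm\sum_xy_x$. The variational principle and Eq. (16) give, for small $\theta>0$,

$$\ln\langle e^{\theta X}\rangle\le\theta\langle X\rangle_{\theta X}\le E_0(H)-E_0(H-\theta X)+CN\theta^2L^d.$$

Chebyshev's inequality then has two consequences as $L\to\infty$:

$$P\Big(\frac M{2L^d}>(N-1)m_N+1\Big)\to0,\qquad L^{-d}\sum_xy_x\to Y_N(\beta)\equiv-e_N'(\beta).\tag{17}$$

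The second limit holds in probability wherever the derivative exists. By concavity of $e_N$, the function $Y_N$ is nondecreasing.

We now prove that $Y_N$ jumps. Let $I,I'$ be closed intervals such that no optimal solution at $\beta_1$ has $B^2\in I\cap I'$. Consider the event that two adjacent rungs, which we call a domino, have $y_x\in I$ and $y_{x'}\in I'$. Reflecting it through the lattice assigns an interval $I_x$ to every rung. Put $X=N\sum_x{\rm dist}(y_x,I_x)$, whose terms have bounded increments.

There are $c,\theta_0>0$ and a neighborhood of $\beta_1$ in which $\langle X\rangle_{-\theta X}\ge cNL^d$ for $0\le\theta\le\theta_0$ and all large $N,L$. Otherwise Eq. (16) would give a low energy sequence with $\langle X\rangle=o(NL^d)$. By Eq. (12), almost all dominoes of such a sequence have both $y$'s near one optimal $B^2$, contrary to the choice of $I,I'$. Integrating over $\theta$,

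$$P(y_x\in I_x\text{ for all }x)\le\langle e^{-\theta_0X}\rangle\le e^{-c\theta_0NL^d}.\tag{18}$$

The chessboard estimate [13] bounds the probability of events on distinct dominoes of a reflected tiling by the product of their reflected probabilities, each raised to the power $2/L^d$. Thus $r$ such events have joint probability at most $e^{-cNr}$.

Fix a small $\delta>0$. With $I=[y_*+\delta,y_0-\delta]$ and $I'=[0,y_0]$, we find $P(y_x\in I)\le e^{-cN}$. Next, divide the rungs into two types according as $y_x$ is below or above $(y_*+y_0)/2$. Take for $I,I'$ the two parts of $[0,y_0]$ that meet at this point.

In a two-dimensional coordinate section, a contour of length $r$ between the types cuts at least $r/4$ dominoes of one of the four tilings. For large $N$ its probability is therefore at most $e^{-cNr}$. If two rungs of the section have different types, then either a contour surrounds one of them or some contour has length at least $L$. The probability of this is at most

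$$C\sum_{r\ge4}r\,3^re^{-cNr}+CL^2\sum_{r\ge L}3^re^{-cNr}\le Ce^{-cN}.$$

Any two rungs are joined by $d$ steps within such sections.

Hence any rung lies in the same one of the intervals $[0,y_*+\delta)$ and $(y_0-\delta,y_0]$ as the rung at the origin, except with probability $Ce^{-cN}$. This is uniform in $L$. By Markov's inequality and Eq. (17), for large $N$ and $\beta$ in a fixed neighborhood of $\beta_1$,

$$Y_N(\beta)\notin(y_*+2\delta,\;y_0-2\delta).\tag{19}$$

On the other hand, the convex functions $-e_N$ converge to $\Phi$. So $\limsup Y_N\le y_*$ for $\beta<\beta_1$, and $Y_N\to y_0$ for $\beta>\beta_1$. The monotone function $Y_N$ must therefore jump across the interval in Eq. (19). It does so at the point $\beta_c(N)$ where it passes $(y_*+y_0)/2$, and $\beta_c(N)\to\beta_1$. As $\delta$ is arbitrary, this proves the energy statement in (b).

We turn to the magnetization. Ground states of $H-hM$, with $h$ small enough and $L$ large enough for each $N$, form a low energy sequence whose magnetization is at least $m_N-o(1)$. Equation (14) then gives the upper bound in (a). If $\beta_N>\beta_c(N)$, the variational principle shows that these states have mean $y_x$ at least $Y_N(\beta_c+0)-o(1)$, which tends to $y_0$. Their limit is the singlet solution, and $m_N\to0$ as claimed in (b).

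For the lower bound we use zero field ground states. For each $N$, choose $L$ so large that the probability in Eq. (17) is below $e^{-N^2}$. Suppose the limiting law gives positive weight to solutions with $m\ge\bar m>0$. We show that $\liminf m_N\ge\bar m$. The idea is that the condensate of one cube points along flavor 1 with a small probability, but it is far less likely to disagree with the rest of the lattice.

Take a cube whose side $\ell$ is a fixed large power of 2. Consider the number of bosons in the uniform mode of its even sites. By Eq. (15) and gauge invariance, this number exceeds $N(\bar m\ell^d-1)$ with probability at least some $p>0$, for all large $N$.

By Howe duality [19], the Fock space of these sites is a sum of products of irreducible representations of U($\ell^d$) and U($N$) with a common Young diagram $l_1\ge l_2\ge\cdots$. No spatial mode holds more than $l_1$ bosons, so $P\big(l_1\ge N(\bar m\ell^d-1)\big)\ge p$.

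The reduced state is U($N$) invariant, hence maximally mixed in each flavor representation. The states with $l_1$ bosons of flavor 1 contain the representation $(l_2,\dots,l_N)$ of U($N-1$). By Weyl's dimension formula and $l_1\le SN\ell^d$, their fraction is at least

$$\prod_{j=2}^N\frac{j-1}{l_1-l_j+j-1}\ge\binom{l_1+N}N^{-1}\ge(e+eS\ell^d)^{-N}.$$

If $X_0$ is the average of $n_{i1}$ over the even sites of the cube, then

$$P\big(X_0\ge N(\bar m-\ell^{-d})\big)\ge p\,(e+eS\ell^d)^{-N}.\tag{20}$$

To compare scales we use Gaussian domination [11,12]. Up to on-site terms, the flavor 1 part of an intraplane bond is $(n_{i1}-n_{j1})^2/2N$. Shifting $n_{i1}\to n_{i1}-h_i$ in these squares cannot lower $E_0$. Let $D$ be minus the intraplane Laplacian, and let $X=\sum_if_in_{i1}$, where $f$ sums to zero in each plane. Optimizing over $h\propto D^{-1}f$ gives

$$\langle X\rangle_F^2\le2N(f,D^{-1}f)\,(\langle H\rangle_F-E_0).\tag{21}$$

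Let $X_j$ be the even site averages of $n_{i1}$ over nested cubes of side $\ell_j=2^j\ell$, up to the whole torus. End this list with the average over all sites. Each difference $X=X_j-X_{j+1}$ has $|f_i|\le\ell_j^{-d}$ and $\|f\|^2\le C\ell_j^{-d}$. The Poincaré inequality on a cube gives $(f,D^{-1}f)\le C\ell_j^2\|f\|^2$.

Equations (16) and (21) then give $\langle X\rangle_{\theta X}\le CN\theta\ell_j^{1-d}\le CN\theta/\ell_j$ for $0\le\theta\le\ell_j^d$. Integrating, and choosing $\theta$ to be a small multiple of $\ell_j^{3/4}$, we find

$$P\big(X_j-X_{j+1}\ge N\ell_j^{-1/4}\big)\le e^{-cN\sqrt{\ell_j}}.\tag{22}$$

The $X_j$ commute, so we may add these probabilities. For large $\ell$ and then large $N$, their sum is less than half the right side of Eq. (20). Thus $M/2L^d\ge N(\bar m-C\ell^{-1/4})-S$ with probability greater than $e^{-N^2}$. By our choice of $L$, this forces $m_N\ge\bar m-C\ell^{-1/4}-o(1)$, and $\ell$ is arbitrary.

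This completes (a). If $\beta_N<\beta_c(N)$ and $\beta_N\to\beta_1$, the mean of $y_x$ is at most $y_*+o(1)$ for large enough $L$. The limit then gives positive weight to nonsinglet solutions, so we may take $\bar m=m_*$, which completes (b). These arguments apply to any convergent sequence $\beta_N\in[\epsilon,\beta_c(N))$. With the positivity of $m$ shown in the Appendix, they give (c).

Finally we consider $\beta>\beta_1$. We use Grover's extension [15] of the criterion of Ref. [14]. It applies to homogeneous models with real symmetric on-site terms and bond terms $-\sum T\otimes T$ with real $T$, which have Hermitian spatial transfer matrices. Here a rung counts as one site. With $Z(L,\tau)={\rm Tr}\,e^{-\tau H}$, the condition is

$$\frac{Z(2L_0,2\tau)}{Z(L_0,\tau)^{2^{d+1}}}\ge1-\frac1{2(2^{d+1}-1)^2}.\tag{23}$$

It implies a unique ground state with a gap above $\ln2/\tau$ for every even $L\ge L_0$.

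Let $\tilde H=H+\beta L^dn(n+N-1)/N$ and $K=\sum_x\nu_x$. In the Appendix we find a fixed $L_0$ and a number $e_1$ with the following properties. On the torus of side $L_0$, the operator $\tilde H$ and its two lowest eigenvalues obey

$$\tilde H\ge cK-C,\qquad\tilde E_0\ge e_1L_0^d-CN^{-1/2},\qquad\tilde E_1\ge e_1L_0^d+c.\tag{24}$$

On the torus of side $2L_0$,

$$\tilde E_0\le e_1(2L_0)^d+Ce^{-c\sqrt{\ln N}}.\tag{25}$$

At most $(2NL_0^d)^{2j}$ states have $K=j$. So ${\rm Tr}\,e^{-\tau_0\tilde H}\le N^C$ when $\tau_0$ is a large multiple of $\ln N$. At $\tau=(\ln N)^2$ the excited states are then negligible, and $\ln{\rm Tr}\,e^{-\tau\tilde H}\le-\tau e_1L_0^d+o(1)$. With Eq. (25), the ratio in Eq. (23) is at least $1-o(1)$, and the gap follows.

Since the inequality is strict, it also holds for $H-hM$ with small $h$. Second order perturbation theory bounds $|\partial_h^2E_0|$ by $\|[M,[H,M]]\|$ divided by the square of the gap, which is $O(L^d)$ at fixed $N$. Also $\langle M\rangle=0$ at $h=0$ by symmetry. Hence $m_N=0$, and (d) is proved.

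Some questions remain open. The threshold in $N$ comes from compactness and is not explicit. Our results say nothing about $N=2$, and do not conflict with Refs. [4,5]. In an interval just above $\beta_c(N)$, whose width vanishes as $N\to\infty$, we have shown only that $m_N$ is small. We have proved $m_*>0$ only for large $S$, although the numerical solution of Ref. [2] indicates that $S>0.35$ suffices in $d=2$.

## IV. Appendix

We first show that, for large $S$, no optimal solution has $s>0$ and $m=0$. For such a solution, self-consistency and $\Phi\ge\beta y_0$ imply $t(y_0-B^2)\le sAB$. Put

$$\sigma=\frac s{1-t},\quad\zeta=\frac{1-t}{1+t},\quad R=\sqrt{\frac{1+\zeta\sigma\gamma}{1-\sigma\gamma}},\quad U=\int R,\quad W=\int\frac1R.$$

Equation (3) gives $2(\rho+B)=U/\sqrt\zeta$ and $2(\rho-B)=W\sqrt\zeta$. Since $U$ and $W$ are bounded for $d\ge2$, we have $\zeta=O(S^{-2})$. The inequality becomes $\Psi\le0$, where

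$$\Psi=UW-1-\frac{U-\zeta W}{2(1-\zeta)}\int\sigma\gamma\Big(R-\frac\zeta R\Big).$$

The function $\Psi$ is even in $\sigma$, and its terms of order $\sigma^2$ cancel. So $\Psi/\sigma^4$ is continuous for $0\le\sigma\le1$ and $0\le\zeta\le\frac12$. It is enough to show that it is positive at $\zeta=0$.

There $2\Psi=3UW-U^2-2$. Let $\mu_j=4^{-j}\binom{2j}j$, $x_p=\mu_{2p}\sigma^{2p}\int\gamma^{2p}$ and $x=\sum_{p\ge1}x_p$. Then $U=1+x$ and $W=1-\sum_px_p/(4p-1)$, so

$$G\equiv\frac{2\Psi}U=\sum_{p\ge1}\frac{4p-4}{4p-1}x_p-\frac{2x^2}{1+x}.$$

For $d=2$ we have $x_p=\chi_p\sigma^{2p}$ with $\chi_p=\mu_{2p}\mu_p^2$. The first four $\chi_p$ are $0.09375$, $0.03845$, $0.02203$ and $0.01468$, with sum below $0.17$. Since $\mu_p\le(\pi p)^{-1/2}$, the rest sum to less than $0.12$.

For general $d$, put $z=2\sigma^2/d$. Then $\chi_pz^p\le x_p\le\chi_p$, with equality on the left for $p=1$. The left bound is the moment comparison of Sec. II, and the right bound is Jensen's inequality.

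For $x<0.29$, $G$ increases with each $x_p$ with $p\ge5$, so we may set these to zero. For $x<0.17$ it also increases with $x_2,x_3,x_4$, which we lower to $\chi_pz^p$. Now $(1+x)G$ is a polynomial in $z$ beginning at $z^2$. Its first three coefficients are $0.0044$, $0.0037$ and $0.0029$, and all later ones are negative. Divided by $z^4$ it is thus decreasing, and at $z=1$ it exceeds $0.0581-0.0571>0$. This proves the claim.

We next derive Eqs. (24) and (25). From here on, constants may depend on the fixed torus and on the compact range of $\beta>\beta_1$.

By Eq. (4), $\Phi-2dA_i^2-\beta B_i^2\ge2d(\beta/\beta_1-1)A_i^2$, so $\Delta_i\ge2d(1-\beta_1/\beta)q_i^2$. If $\Delta_i$ is small, the cell is near the singlet solution, where ${\cal E}_i$ is analytic in the intraplane amplitudes. Its expansion through third order is independent of $L\ge4$, so $|\epsilon_i|\le Cq_i^4\le\Delta_i/4$. For all other cells, $|\epsilon_i|\le\Delta_i/4$ once $L$ is large. Fix such an $L_0$.

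On this torus, Eq. (11) shows that the classical minimum requires $y_x=y_0$ on every rung. By compactness, for each $\delta>0$ and large $N$,

$$\tilde H\ge c_\delta N\quad\text{on states with }K\ge\delta N.\tag{26}$$

For small $K$ we use an exact representation of a rung $(i,i')$. Let $\Pi$ project onto the kernel of its operator $\hat A$. Since $[\hat A,\hat A^\dagger]=N+n_i+n_{i'}$, the Fock space is spanned by the vectors $\hat A^{\dagger j}w$ with $\hat Aw=0$. If $w$ has $p$ bosons, then $\hat A^\dagger\hat A=j(N+p+j-1)$ on this vector, which also determines its norm. In particular, $1-\Pi\le\hat A^\dagger\hat A/N$.

In physical states, $w$ has $\nu$ bosons on each site and $j=n-\nu$. We label normalized states by $w$. We have

$$b_{i\alpha}\hat A^{\dagger j}=\hat A^{\dagger j}b_{i\alpha}+j\hat A^{\dagger j-1}b_{i'\alpha}^\dagger,\qquad(1-\Pi)b_{i'\alpha}^\dagger w=\frac{\hat A^\dagger b_{i\alpha}w}{N+2\nu-1}.$$

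Hence the physical operator $b_{i\alpha}$ acts on the label as

$$w\mapsto\sqrt{\frac{N+n+\nu-1}{N+2\nu-1}}\;b_{i\alpha}w+\sqrt{\frac{n-\nu}{N+2\nu}}\;\Pi b_{i'\alpha}^\dagger w.\tag{27}$$

It lowers $j$ by zero or one, so a bond term changes $\nu$ by at most one, as used in Sec. III.

On labels, let $a_e=\hat A_e/\sqrt N$ for an intraplane bond $e$, and let $e'$ be the parallel bond in the other plane. Labels have $K$ bosons on each sublattice, with $K\le CN$. In each sector of fixed $K$,

$$[a_e,a_f^\dagger]=\delta_{ef}+O(K/N),\qquad{\cal N}\equiv\sum_ea_e^\dagger a_e\le K+K^2/N.\tag{28}$$

For the second bound, $\cal N$ is at most the sum of the flavor singlet projectors over all pairs of one even and one odd boson. Two projectors sharing a boson have a product of norm $1/N$. The $K$ projectors containing a given even boson therefore sum to at most $1+K/N$.

By Eq. (27), the physical $\hat A_e/\sqrt N$ acts as $(S+1)a_e+Sa_{e'}^\dagger+O\big((K+1)/\sqrt N\big)$. The mixed terms are hopping operators divided by $\sqrt N$, and so belong to the error. The projectors can be dropped because $\hat A_xa^\dagger_{e'}w=[\hat A_x,a^\dagger_{e'}]w$ is of the same form.

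Inserting this in Eq. (1), each pair $e,e'$ gives two coupled oscillators. Their frequency is $\omega=\sqrt{(\beta-1)(\beta-\beta_0)}$, which is positive since $\beta_1\ge\beta_0$. Define $\tilde a_e=a_e\cosh\vartheta-a_{e'}^\dagger\sinh\vartheta$, with $\sinh2\vartheta=2y_0/\omega$. As quadratic forms,

$$\tilde H=e_1L^d+\beta(K-{\cal N})+\omega\sum_e\tilde a_e^\dagger\tilde a_e+O\big((K+1)^{3/2}N^{-1/2}\big),\tag{29}$$

where $e_1=d(\omega-\beta+2S+1)$.

For $K\le2\delta N$ with $\delta$ small, Eqs. (28) and (29) give $\tilde H\ge cK-C$, because $\sum\tilde a_e^\dagger\tilde a_e\ge c{\cal N}-C$. We join this to Eq. (26) by a smooth partition of unity in $K/N$. The error is $O(1/N)$, since $\|H\|\le CN$ and $H$ changes $K$ by at most two. This gives the first bound in Eq. (24).

For an eigenvector with bounded eigenvalue $E$,

$$\langle K(\tilde H-E)K\rangle=\tfrac12\langle[K,[\tilde H,K]]\rangle\le C\langle K+1\rangle.$$

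The first bound then shows that $\langle K^3\rangle\le C$, and Eqs. (28) and (29) give the second.

If the third bound failed, we would have $\tilde E_1\le e_1L_0^d+o(1)$ along a subsequence. Take a unit vector $w$ in the span of the two lowest states whose $K=0$ component vanishes. By Eq. (29), $\tilde a_ew\to0$, and the positive operator $K+K^2/N-{\cal N}$ has expectation tending to zero. The components $w_j$ with $K=j$ then satisfy

$$j\|w_j\|^2=\sum_e\|a_ew_j\|^2+o(1)\le C_j\|w_{j-2}\|^2+o(1).$$

By induction every $w_j$ tends to zero. This contradicts $\langle K^3\rangle\le C$.

For Eq. (25), consider the vectors $\prod_e(j_e!)^{-1/2}a_e^{\dagger j_e}|0\rangle$ with $\sum_ej_e\le\sqrt{\ln N}$. Their number, and all factorials and operator products involved, are bounded by $N^{o(1)}$. By Eq. (28), the $a_e$ act on them as canonical oscillators up to errors $N^{-1+o(1)}$. To the same accuracy the vectors are orthonormal and are annihilated by each $\hat A_x/\sqrt N$, hence are unchanged by the projectors $\Pi$.

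Combine those with $j_e=j_{e'}$, using the amplitude $(\tanh\vartheta)^{j_e}$ for each pair, and apply the projectors. The result is a physical label representing the truncated oscillator ground state. The truncation costs at most $Ce^{-c\sqrt{\ln N}}$ in Eq. (29), which proves Eq. (25).
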